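\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gor}{Gor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\XX{\mathbb{X}}

\begin{document}

\title{The Variety of Graded Gorenstein Algebras Is Not Always Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

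\begin{abstract}
The homogeneous ideals with a given Hilbert function $T$ form a connected
scheme. We prove that the corresponding variety $\Gor(T)$ of Artinian
Gorenstein ideals can be disconnected, already in ten indeterminates.
First we show that the flat family obtained from a suitable power of the
symmetric determinant by linear changes of coordinates is an entire
connected component. Then we use a distraction to reach a different one.
Finally, we deduce that the Gorenstein subschemes of projective space with
a given Hilbert function need not form a connected family, whatever their
dimension.
\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
{\it You can't get there from here.}\\
{\rm (New England saying)}
\end{flushright}

Hilbert schemes have few good general properties, but connectedness is one
of them. Any two homogeneous ideals of a standard graded polynomial ring
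which have the same Hilbert function can be joined by a chain of flat
families (see~\cite{Har} and~\cite{Par}). Suppose that both ideals define
Artinian Gorenstein algebras. Can the chain be chosen to consist of
Gorenstein algebras only?

In other words, we ask whether the variety $\Gor(T)$ of graded Artinian
Gorenstein algebras with Hilbert function~$T$ is connected. This variety is
the central object of the book~\cite{IK}. In three indeterminates it is
irreducible (see~\cite{Die}). In four or more it can have many irreducible
components (see~\cite{Boi}, \cite{IK}, \cite{IS}, and~\cite{Kle}).
To the best of our knowledge, it has remained open whether these
components are always linked to one another. The usual proofs of
connectedness do not apply. They pass through monomial ideals, and an
Artinian monomial ideal is Gorenstein only if it is a complete
intersection. The disconnected multigraded Hilbert schemes of~\cite{San}
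and~\cite{Cid} depend on finer gradings, so they do not decide the question
either. Our answer is negative.

\begin{maintheorem}
Let $k\ge m\ge 4$, let $f$ be the determinant of the generic symmetric
$m\times m$ matrix over~$\CC$, and let $T$ be the Hilbert function of the
apolar algebra of~$f^k$. The forms obtained from~$f^k$ by linear changes
of coordinates constitute a connected component of~$\Gor(T)$, and this
component is not the only one.
\end{maintheorem}

Our use of a distraction follows Kreuzer and Robbiano~\cite{KR}. They
explore the border basis scheme by means of explicit flat families, among
them those given by linear changes of coordinates and by distractions, and
they control these families through quotients of determinants. As they
observe, the families of the first kind usually fill only a small part of
the parameter space. We exhibit an ideal for which such a family fills
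a whole connected component of~$\Gor(T)$. A distraction then provides a
point outside it.

The main difficulty is to control the limits of the family. They are the
$k$-th powers of the forms in the orbit closure of the determinant, and
for $m\ge4$ the boundary of this orbit is poorly understood. We avoid
describing it by following the dual determinant along with~$f$. Either it
stays bounded, and then the limit lies in the orbit, or it escapes to
infinity and leaves behind an equation of degree~$m$ which the Hilbert
function forbids.

\smallskip
The paper is arranged as follows. Section~2 gives criteria for the family of
linear changes of coordinates to be open (Proposition~\ref{open}) and closed
(Theorem~\ref{closed}) in~$\Gor(T)$. In Section~3 we verify both for powers
of the symmetric determinant (Theorem~\ref{component}). In Section~4 we
construct a second point of~$\Gor(T)$ and finish the proof
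(Theorem~\ref{disconnected}). Section~5 contains consequences for Hilbert
schemes, and Remark~\ref{limits} states what we leave open.

Several auxiliary facts have appeared elsewhere. The tangent space of
$\Gor(T)$ was computed in~\cite{IK}. The use of Kempf's criterion for
determinants comes from~\cite{MS}. The Lefschetz property of such apolar
algebras is the subject of~\cite{NW}, and the passage from the Lefschetz
property to sets of points goes back to~\cite{Hrm} and~\cite{IK}.
We include proofs of the versions we need.

\smallskip
Throughout, the base field is~$\CC$. We shall freely use that a
constructible set has the same closure in the Zariski and in the Euclidean
topology.

\bigskip
\section{Linear Changes of Coordinates}

Let $V$ be a vector space with basis $x_1,\dots,x_n$, where $n\ge2$. Let
$P=\Sym(V)=\CC[x_1,\dots,x_n]$, and let $S=\Sym(V^*)$ be the ring of
polynomial functions on~$V$. A vector $v\in V$ acts on~$S$ as the
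derivative in the direction~$v$. This extends to an action
$(p,F)\mapsto p\circ F$ of~$P$ on~$S$, and the pairings
$P_j\times S_j\to\CC$ are perfect. The group $\GL(V)$ acts on both rings,
and we have $g(p\circ F)=(gp)\circ(gF)$.

\begin{definition}
Let $F\in S_s$ be a non-zero form.
\begin{enumerate}
\item[(a)] Let $\Ann(F)=\{p\in P\mid p\circ F=0\}$. The ring $P/\Ann(F)$ is
the {\bf apolar algebra} of~$F$. Its Hilbert function is
$T_F(j)=\dim(P_j\circ F)$.
\item[(b)] For $T=T_F$, we let
$\Gor(T)=\{G\in S_s\setminus\{0\}\mid T_G=T\}$.
\item[(c)] The orbit $\Omega_F=\GL(V)\cdot F\subseteq\Gor(T)$ is called the
{\bf family of linear changes of coordinates} of~$F$.
\item[(d)] We let $N_F=\{G\in S\mid \Ann(F)^2\circ G=0\}$. Its homogeneous
component $(N_F)_j$ is dual to $(P/\Ann(F)^2)_j$.
\end{enumerate}
\end{definition}

The set $\Gor(T)$ is locally closed in~$S_s$, and we give it the reduced
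structure. By Macaulay's theorem, the map $G\mapsto\Ann(G)$ identifies
$\Gor(T)/\CC^*$ with the set of homogeneous Artinian Gorenstein ideals having
Hilbert function~$T$, and we have $T(j)=T(s-j)$ (see~\cite{IK}, Chapter~2).
Dividing by~$\CC^*$ does not affect the connected components.

Recall that an {\bf order ideal} is a finite set of terms containing all
divisors of its elements. Modulo any 0-dimensional ideal, some order ideal is
a vector space basis: take the complement of a leading term ideal.
Part~(a) of the next proposition maps an open neighborhood of~$F$ to a border
basis scheme. Part~(b) is one half of~\cite{IK}, Theorem~3.9.

\begin{proposition}\label{open}
Let $F\in\Gor(T)$ be of degree~$s$, let $I=\Ann(F)$, and let $\OO$ be an order
ideal which is a basis modulo~$I$. Write $\OO_j$ for its set of terms of
degree~$j$.
\begin{enumerate}
\item[(a)] The set $U$ of all $G\in\Gor(T)$ such that $\OO$ is a basis modulo
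$\Ann(G)$ is open in~$\Gor(T)$. For every $h\in P_j$, there are regular
functions $\gamma_t$ on~$U$ such that
$h-\sum_{t\in\OO_j}\gamma_t(G)\,t\in\Ann(G)$ for all $G\in U$.
\item[(b)] The tangent space of $\Gor(T)$ at~$F$ is contained in $(N_F)_s$.
\item[(c)] If $(N_F)_s\subseteq S_1\cdot(P_1\circ F)$, then equality holds
and $\Omega_F$ is open in~$\Gor(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First we show~(a). Since $\#\OO_j=T(j)$, a form $G\in\Gor(T)$ lies in~$U$ if
and only if the forms $t\circ G$ with $t\in\OO_j$ are linearly independent
for every~$j$. This is an open condition. When it holds, these forms are a
basis of $P_j\circ G$. By Cramer's rule, the coordinates $\gamma_t(G)$ of
$h\circ G$ in this basis are locally quotients of determinants whose entries
are linear in~$G$.

To prove~(b), let $H$ be a tangent vector and $h\in I_j$. Then
$\gamma_t(F)=0$ for all $t\in\OO_j$. Differentiating the identity
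$h\circ G=\sum_t\gamma_t(G)\,(t\circ G)$ at~$F$ in the direction~$H$ gives
$$
h\circ H=\sum_{t\in\OO_j} d\gamma_t(H)\,(t\circ F).
$$
Every $h'\in I$ annihilates the right-hand side. Hence $h'h\circ H=0$.

It remains to prove~(c). The orbit $\Omega_F$ is a smooth subvariety of
$\Gor(T)$ with tangent space $S_1\cdot(P_1\circ F)$ at~$F$. By~(b) and the
hypothesis, this space equals both $(N_F)_s$ and the tangent space
of~$\Gor(T)$. Thus $\Gor(T)$ is smooth of dimension $\dim\Omega_F$ at~$F$,
and $\Omega_F$ contains a neighborhood of~$F$. Translating by $\GL(V)$
finishes the proof.
\end{proof}

For closedness we need the following criterion of Kempf (see~\cite{Kem},
Corollary~5.1). {\it Let a semisimple group act on an affine variety. If the
stabilizer of a point lies in no proper parabolic subgroup, then the orbit of
this point is closed.} For the group $\SL(V)$, the hypothesis holds whenever
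the stabilizer acts irreducibly on~$V$.

\begin{theorem}[Limits of Linear Changes of Coordinates]\label{closed}
Let $m,k\ge1$, let $f\in S_m$ and $\varphi\in P_m$ be non-zero, and let
$F=f^k$ and $T=T_F$. Assume that the following conditions hold.
\begin{enumerate}
\item[(i)] Some subgroup of $\SL(V)$ which acts irreducibly on~$V$ fixes both
$f$ and~$\varphi$.
\item[(ii)] We have $\varphi\circ F=b\,f^{k-1}$ for some $b\in\CC$.
\item[(iii)] We have $\Ann(F)_m=0$.
\end{enumerate}
Then $\Omega_F$ is closed in~$\Gor(T)$.
\end{theorem}

\begin{proof}
Let $g_i\in\GL(V)$ be a sequence such that $g_iF$ converges to a form
$F_0\in\Gor(T)$. Put $f_i=g_if$ and $\varphi_i=g_i\varphi$. Since the
sequence $f_i^k$ is bounded, so is~$f_i$. After passing to a subsequence,
we have $f_i\to f_0$ with $f_0^k=F_0$.

We claim that the sequence $\varphi_i$ is bounded. Otherwise there is a
subsequence along which $\|\varphi_i\|\to\infty$ and
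$\varphi_i/\|\varphi_i\|\to\varphi_0$, where $\varphi_0\in P_m$ is non-zero.
By~(ii), we have $\varphi_i\circ f_i^k=b\,f_i^{k-1}$, and the right-hand side
is bounded. Dividing by $\|\varphi_i\|$ and taking the limit yields
$\varphi_0\circ F_0=0$. This is impossible, because~(iii) and $F_0\in\Gor(T)$
imply $T_{F_0}(m)=\dim P_m$.

Now write $g_i=c_ih_i$ with $c_i\in\CC^*$ and $h_i\in\SL(V)$. Then
$$
f_i=c_i^{-m}\,h_if\qquad\hbox{and}\qquad \varphi_i=c_i^{m}\,h_i\varphi .
$$
By~(i) and Kempf's criterion, the $\SL(V)$-orbits of $f$ and $\varphi$ are
closed. They do not contain~$0$, so they have positive distance from it.
Therefore the boundedness of $f_i$ and $\varphi_i$ implies that both
$c_i^{-1}$ and $c_i$ are bounded. Along a subsequence we get $c_i\to c\ne0$
and $h_if\to c^mf_0$. The orbit $\SL(V)\cdot f$ is closed, so it contains
$c^mf_0$. Consequently, we have $f_0\in\GL(V)\cdot f$ and $F_0\in\Omega_F$.
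\end{proof}

\bigskip
\section{Powers of the Symmetric Determinant}

From here on, let $m\ge4$ and $k\ge1$, and let $V$ be the space of symmetric
$m\times m$ matrices $X=(X_{ij})$. Thus $n=m(m+1)/2$. We put
$$
f=\det(X),\qquad F=f^k,\qquad s=mk,\qquad I=\Ann(F),\qquad A=P/I,\qquad T=T_F.
$$
The group $\GL_m$ acts irreducibly on~$V$ via $X\mapsto aXa^{\rm tr}$. Its
subgroup $\SL_m$ also acts irreducibly, and maps into $\SL(V)$. Every
invertible symmetric matrix lies in the $\SL_m$-orbit of a scalar matrix.
Hence the homogeneous $\SL_m$-invariants in~$S$ are the scalar multiples of
the powers of~$f$. The spaces $I$, $P\circ F$, $N_F$, and
$S_1\cdot(P_1\circ F)$ are all stable under~$\GL_m$.

\begin{notation}
Let $\Delta_i\in S_i$ be the upper left $i\times i$ minor of~$X$. For a
partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_m\ge0)$, we let
$$
\Delta_\lambda=\Delta_1^{\lambda_1-\lambda_2}\Delta_2^{\lambda_2-\lambda_3}
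\cdots\Delta_m^{\lambda_m}.
$$
This is a product of $\lambda_1$ minors, and its degree is
$|\lambda|=\lambda_1+\cdots+\lambda_m$. We denote the span of its
$\GL_m$-translates by~$S_\lambda$.
\end{notation}

It is classical that $S=\bigoplus_\lambda S_\lambda$, and that $S_\lambda$ is
dual to the irreducible $\GL_m$-module of highest weight~$2\lambda$
(see~\cite{GW}, Theorem~5.7.3). These modules are pairwise non-isomorphic.
So every $\GL_m$-stable subspace of~$S$ is a sum of some of them.

The following computation will be used twice.

\begin{lemma}\label{plane}
Let $E,E'\in V$ be the matrices of rank one whose upper left $2\times2$
blocks are
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, respectively,
and whose other entries are zero. We view them as linear forms in~$P$.
\begin{enumerate}
\item[(a)] For every $v\in V$ of rank one, we have $v^{k+1}\in I$.
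\item[(b)] If $\lambda_1\ge k+1$, then $E^{k+1}\circ\Delta_\lambda\ne0$.
\item[(c)] If $\lambda_1+\lambda_2\ge2k+2$, then
$E^{k+1}(E')^{k+1}\circ\Delta_\lambda\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~(a) holds because $\det(X+\alpha v)$ has degree at most one
in~$\alpha$. For the other two claims, let $X_0={\rm diag}(0,0,1,\dots,1)$.
At the matrix $X_0+\alpha E+\beta E'$, the minor $\Delta_1$ has the value
$\alpha+\beta$, and each $\Delta_i$ with $i\ge2$ has the value $\alpha\beta$.
Hence
$$
\Delta_\lambda(X_0+\alpha E+\beta E')=
(\alpha+\beta)^{\lambda_1-\lambda_2}(\alpha\beta)^{\lambda_2}.
$$
The terms occurring here are all $\alpha^u\beta^w$ such that
$u+w=\lambda_1+\lambda_2$ and $u,w\ge\lambda_2$. Choosing $u=\lambda_1$
proves~(b). Choosing $u=\lfloor(\lambda_1+\lambda_2)/2\rfloor$ proves~(c).
\end{proof}

Our first task is to determine the Hilbert function.

\begin{proposition}\label{hilbert}
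For every $j\ge0$, we have
$$
T(j)=\sum_{|\lambda|=j,\ \lambda_1\le k}\dim S_\lambda .
$$
In particular, we have $I_j=0$ for $j\le k$.
\end{proposition}

\begin{proof}
We may assume that $j\le s$. The space $P_{s-j}\circ F\subseteq S_j$ has
dimension $T(s-j)=T(j)$, and it is annihilated by $E^{k+1}$. By
Lemma~\ref{plane}.b, it contains no $S_\lambda$ with $\lambda_1>k$. This
proves the inequality~$\le$.

For the converse, we use the trace form on~$V$ to regard the elements of~$P$
as polynomial functions of a symmetric matrix~$Y$. Then $\GL_m$ acts on~$P$
by the substitutions $Y\mapsto a^{\rm tr}Ya$. So $P$ has the same
decomposition as~$S$, with summands generated by the polynomials
$\Delta_\lambda(Y)$, and $I$ is a sum of some of these summands. It suffices
to show that $p=\Delta_\lambda(Y)$ does not lie in~$I$ when $\lambda_1\le k$.

Using the Haar measure of the unitary group, we define a linear map
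$$
\theta:P_s\longrightarrow\CC,\qquad
\theta(q)=\int_{{\rm U}(m)}q(uu^{\rm tr})\,\det(u)^{-2k}\,du .
$$
It is invariant under ${\rm SU}(m)$, and therefore under~$\SL_m$. Hence it is
given by an invariant form in~$S_s$. This means that
$\theta(q)=c\,(q\circ F)$ for some constant~$c$.

By Jacobi's identity, $\det(Y)\,\Delta_i(Y^{-1})$ is the principal minor
of~$Y$ complementary to~$\Delta_i$. Since $p$ is a product of at most $k$
minors $\Delta_i$, the function $p'(Y)=\det(Y)^k\,p(Y^{-1})$ is a
polynomial of degree $s-|\lambda|$. For $Y=uu^{\rm tr}$ with $u$ unitary, we
have $Y^{-1}=\overline Y$, and thus $p'(Y)=\det(u)^{2k}\,\overline{p(Y)}$.
Therefore
$$
\theta(pp')=\int_{{\rm U}(m)}|p(uu^{\rm tr})|^2\,du .
$$
The integrand is continuous and has the value~$1$ at the identity matrix, so
the integral is positive. It follows that $pp'\circ F\ne0$, and hence
$p\notin I$.
\end{proof}

Next we look at the square of the ideal~$I$. This is where the assumption
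$m\ge4$ is needed.

\begin{proposition}\label{square}
The space $N_F$ has the following properties.
\begin{enumerate}
\item[(a)] We have $(N_F)_j=0$ for $j\ge s+2$.
\item[(b)] We have $(N_F)_{s+1}\subseteq S_1\cdot F$.
\item[(c)] We have $(N_F)_s\subseteq S_1\cdot(P_1\circ F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $S_\lambda\subseteq N_F$. Since $E^{k+1}(E')^{k+1}\in I^2$,
Lemma~\ref{plane}.c gives $\lambda_1+\lambda_2\le2k+1$. Hence we have
$\lambda_i\le k$ for $i\ge2$, and
$$
|\lambda|\le 2k+1+(m-2)k=s+1 .
$$
This proves~(a). Equality forces $\lambda=(k+1,k,\dots,k)$. In this case
$\Delta_\lambda=\Delta_1F$, and~(b) follows.

Now let $|\lambda|=s$. If $\lambda_2\le k-1$, then
$$
|\lambda|\le 2k+1+(m-2)(k-1)=s+3-m<s,
$$
a contradiction. So $\lambda_2=k$, and only two partitions remain.
For $\lambda=(k,\dots,k)$, we have $\Delta_\lambda=F$, which lies in
$S_1\cdot(P_1\circ F)$ by Euler's formula. For $\lambda=(k+1,k,\dots,k,k-1)$,
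we have
$$
\Delta_\lambda=\Delta_1\Delta_{m-1}f^{k-1}
=\frac1k\,X_{11}\,\frac{\partial F}{\partial X_{mm}}
\in S_1\cdot(P_1\circ F).
$$
As $S_1\cdot(P_1\circ F)$ is $\GL_m$-stable, it contains $S_\lambda$ in both
cases.
\end{proof}

We can now prove the first half of the Main Theorem.

\begin{theorem}[An Isolated Family]\label{component}
If $k\ge m\ge4$, then $\Omega_F$ is a connected component of~$\Gor(T)$.
\end{theorem}

\begin{proof}
The set $\Omega_F$ is irreducible. It is open in $\Gor(T)$ by
Propositions~\ref{square}.c and~\ref{open}.c. To see that it is closed, we
apply Theorem~\ref{closed} with $\varphi=\det(Y)\in P_m$, where $Y$ is as in
the proof of Proposition~\ref{hilbert}. Condition~(i) holds for the image
of~$\SL_m$. The form $\varphi\circ F$ is an $\SL_m$-invariant of degree
$m(k-1)$. So it is a multiple of~$f^{k-1}$, which is condition~(ii). Finally,
condition~(iii) follows from Proposition~\ref{hilbert} and $m\le k$.
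\end{proof}

\bigskip
\section{Distractions and a Second Component}

Theorem~\ref{component} leaves the possibility that $\Gor(T)=\Omega_F$. To
exclude it, we shall realize the first half of~$T$ as the Hilbert function of
a set of points. We keep the notation of Section~3 and let
$e=\lfloor s/2\rfloor$. The necessary order ideal comes from a Lefschetz
property.

\begin{lemma}\label{lefschetz}
Let $L\in V=P_1$ be the identity matrix. Then $\dim(A/LA)_j$ equals
$T(j)-T(j-1)$ for $0\le j\le e$, and it is zero for $j>e$.
\end{lemma}

\begin{proof}
Let $M=P\circ F$. By Taylor's formula, $M$ is spanned by the translates
$F(X+B)$, where $B$ runs through any dense subset of~$V$. The group $\SL_2$
acts from the right on the rational functions on~$V$ by
$$
(G|\gamma)(X)=\det(cX+d)^k\,G\bigl((aX+b)(cX+d)^{-1}\bigr)
\quad\hbox{for }\
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
$$
Here scalars stand for multiples of the identity matrix. For $G(X)=F(X+B)$,
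we find
$$
(G|\gamma)(X)=\det\bigl((a+cB)X+(b+dB)\bigr)^k .
$$
For a given $\gamma$ and general~$B$, this is a scalar multiple of $F(X+B')$,
where the matrix $B'=(a+cB)^{-1}(b+dB)$ is symmetric. Hence $M$ is a finite
dimensional rational representation of~$\SL_2$.

The diagonal torus acts on $M_i$ with weight $2i-s$. The upper triangular
unipotent matrices act by the translations $X\mapsto X+b$, whose
infinitesimal generator is~$L$. By the representation theory of~$\SL_2$, the
map $L:M_i\to M_{i-1}$ is injective if $2i-s\ge1$ and surjective if
$2i-s\le1$. Under the isomorphisms $A_j\cong M_{s-j}$, this says that
multiplication by $L$ from $A_{j-1}$ to $A_j$ is injective for $j\le e$ and
surjective for $j>e$.
\end{proof}

Choose the basis $x_1,\dots,x_n$ of~$V$ such that $x_n=L$. Then $A/LA$ is a
graded quotient of $\CC[x_1,\dots,x_{n-1}]$. Let $\OO$ be an order ideal which
is a basis of this quotient, and let
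$$
\XX=\{\beta\in\mathbb{N}^{n-1}\mid x^\beta\in\OO\}\subseteq\CC^{n-1}.
$$
Thus $\XX$ is the zero set of a distraction of the monomial ideal
complementary to~$\OO$ (cf.~\cite{Har} and~\cite{KR}, Section~4). For
$\beta\in\XX$, let $u_\beta\in S_1$ be the linear form which takes the values
$\beta_1,\dots,\beta_{n-1},1$ on $x_1,\dots,x_n$.

\begin{proposition}\label{distraction}
Let $G=\sum_{\beta\in\XX}u_\beta^{\,s}$.
\begin{enumerate}
\item[(a)] The evaluation map $P_j\to\CC^{\XX}$ given by
$p\mapsto(p(\beta,1))_{\beta\in\XX}$ has rank $T(j)$ for $j\le e$, and it is
surjective for $j\ge e$.
\item[(b)] For $j\le e$, the space $\Ann(G)_j$ is the kernel of this map.
\item[(c)] We have $G\in\Gor(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
To prove~(a), we set $x_n=1$. For $\alpha\in\mathbb{N}^{n-1}$, consider the
distraction
$$
D_\alpha=\prod_{i=1}^{n-1}x_i(x_i-1)\cdots(x_i-\alpha_i+1).
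$$
The polynomials $D_\alpha$ with $|\alpha|\le j$ are a basis of the space of
polynomials of degree at most~$j$. For $\beta\in\mathbb{N}^{n-1}$, we have
$D_\alpha(\beta)\ne0$ if and only if $x^\alpha$ divides~$x^\beta$. Hence
$D_\alpha$ vanishes on~$\XX$ when $\alpha\notin\XX$. Moreover, the matrix
$(D_\alpha(\beta))_{\alpha,\beta\in\XX}$ is triangular with non-zero diagonal
if we order $\XX$ by degree. So the rank in question is the number of terms
of degree at most $j$ in~$\OO$. Now~(a) follows from Lemma~\ref{lefschetz}.

Next let $j\le e$ and $p\in P_j$. Then
$$
p\circ G=\frac{s!}{(s-j)!}\sum_{\beta\in\XX}p(\beta,1)\,u_\beta^{\,s-j}.
$$
Since $s-j\ge e$, the evaluation map is surjective in degree $s-j$. Dually,
the forms $u_\beta^{\,s-j}$ are linearly independent. This proves~(b).

By~(a) and~(b), the functions $T_G$ and $T$ agree in degrees at most~$e$. Both
are symmetric about~$s/2$, so~(c) follows.
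\end{proof}

\begin{theorem}[Disconnectedness of $\Gor(T)$]\label{disconnected}
If $k\ge m\ge4$, then the forms $F$ and $G$ lie in different connected
components of~$\Gor(T)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{component}, it suffices to show that $G\notin\Omega_F$. We have
$k+1\le 2k\le e$. So, by Proposition~\ref{distraction}.b, the forms in
$\Ann(G)_{k+1}$ have a common zero in $\mathbb{P}^{n-1}$. On the other hand,
$I_{k+1}$ contains $v^{k+1}$ for every matrix $v$ of rank one, and these
matrices span $V=P_1$. Hence the forms in $I_{k+1}$ have no common zero in
$\mathbb{P}^{n-1}$. This property is preserved by linear changes of
coordinates.
\end{proof}

The Main Theorem is now proved. Let us write down its smallest instance.

\begin{example}
Let $m=k=4$, so that $n=10$ and $s=16$. Proposition~\ref{hilbert} and Weyl's
dimension formula yield
\begin{align*}
T=(&1,\,10,\,55,\,220,\,715,\,1716,\,3146,\,4550,\,5200,\\
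&4550,\,3146,\,1716,\,715,\,220,\,55,\,10,\,1).
\end{align*}
The algebras with this Hilbert function have length $26026$. The connected
component $\Omega_F$ has dimension
$\dim S_{(4,4,4,4)}+\dim S_{(5,4,4,3)}=1+84$, so it parametrizes an
$84$-dimensional family of ideals. The form $G$ is a sum of $5200$ sixteenth
powers of linear forms and lies in another connected component.
\end{example}

\bigskip
\section{Consequences for Hilbert Schemes}

Proposition~\ref{square} also controls the deformations of~$A$ of negative
degree. This allows us to transfer our result to subschemes of affine and
projective space. We keep the notation of Sections~3 and~4.

\begin{lemma}\label{tangent}
The dimension of $\Hom_P(I,A)_j$ equals $\dim\Omega_F-1$ for $j=0$, equals
$n$ for $j=-1$, and is zero for $j\le-2$.
\end{lemma}

\begin{proof}
Since $A$ is Gorenstein with socle in degree~$s$, the space
$\Hom_P(I,A)_j=\Hom_A(I/I^2,A)_j$ is dual to $(I/I^2)_{s-j}$. The dimension
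of the latter is $\dim(N_F)_s-1$ for $j=0$ and $\dim(N_F)_{s-j}$ for $j<0$.
Propositions~\ref{open}.c and~\ref{square} now give the claims for $j=0$ and
$j\le-2$, as well as the upper bound $n$ for $j=-1$. The $n$ partial
derivatives define elements of $\Hom_P(I,A)_{-1}$. They are linearly
independent, because a non-zero derivation with constant coefficients cannot
preserve a proper ideal containing a power of $(x_1,\dots,x_n)$.
\end{proof}

\begin{corollary}
Let $\mu=\dim_{\CC}A$. No ideal of the family $\Omega_F$ lies on the
principal component of $\Hilb^\mu(\mathbb{A}^n)$.
\end{corollary}

\begin{proof}
By the lemma, $\Hom_P(I,A)_{<0}$ is spanned by the partial derivatives. Under
this hypothesis, \cite{Jel}, Theorem~1.2, states that every irreducible
component of the Hilbert scheme through~$I$ parametrizes only schemes
supported at a single point. As $\mu>1$, the principal component is not of
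this kind. It is also stable under linear changes of coordinates.
\end{proof}

Now let $r\ge1$ and $Q=P[z_1,\dots,z_r]$, where $\deg(z_i)=1$. Let
$\mathcal{H}$ be the projective scheme which parametrizes the homogeneous
ideals of~$Q$ having the same Hilbert function as~$IQ$. Its tangent space at
an ideal~$J$ is $\Hom_Q(J,Q/J)_0$ (see~\cite{HS}, Proposition~1.6). Let
$\mathcal{G}\subseteq\mathcal{H}$ be the set of saturated ideals~$J$ for which
all local rings of $\Proj(Q/J)$ are Gorenstein.

\begin{theorem}[Gorenstein Subschemes with a Given Hilbert Function]
Let $k\ge m\ge4$ and $r\ge1$.
\begin{enumerate}
\item[(a)] The $\GL_{n+r}$-orbit of $IQ$ is a connected component
of~$\mathcal{G}$.
\item[(b)] The set $\mathcal{G}$ is disconnected, and so is its subset of
arithmetically Gorenstein ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
First we show that the orbit is open in~$\mathcal{H}$. The linear forms in the
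radical of~$IQ$ are the elements of~$V$. Hence the orbit is fibered over the
Grassmannian of $n$-dimensional subspaces of~$Q_1$, with fiber
$\Omega_F/\CC^*$. So its dimension is $nr+\dim\Omega_F-1$. By
Lemma~\ref{tangent}, this is also the dimension of the tangent space
$$
\Hom_Q(IQ,Q/IQ)_0=\bigoplus_{j\ge0}\Hom_P(I,A)_{-j}\otimes
\CC[z_1,\dots,z_r]_j .
$$
Openness follows as in the proof of Proposition~\ref{open}.c.

Next let $J\in\mathcal{G}$ be a limit of points of the orbit. Every element
of $\GL_{n+r}$ is the product of a unitary matrix and a matrix which
preserves~$V$. The unitary group is compact. So, after a change of
coordinates, we may assume that $J=I_0Q$, where $I_0\subseteq P$ is the limit
of a sequence $g_iI$ with $g_i\in\GL(V)$. Along a subsequence, suitable
multiples of the forms $g_iF$ converge to a form $F_0\ne0$, and we have
$I_0\subseteq\Ann(F_0)$.

The local ring of $\Proj(Q/J)$ at its generic point is obtained from $P/I_0$
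by extending the base field. Hence $P/I_0$ is Gorenstein, and its socle lies
in degree~$s$. Since $F_0\ne0$, the ideal $\Ann(F_0)/I_0$ does not contain
this socle, and is therefore zero. Thus $F_0\in\Gor(T)$, and
Theorem~\ref{component} yields $F_0\in\Omega_F$. This shows that the orbit is
closed in~$\mathcal{G}$. As it is also irreducible, we have proved~(a).

To prove~(b), we observe that $IQ$ and $\Ann(G)Q$ are arithmetically
Gorenstein ideals in~$\mathcal{G}$. The forms of degree $k+1$ in the first
define a linear space of dimension $r-1$. Those in the second vanish on a
linear space of dimension~$r$. Hence $\Ann(G)Q$ does not lie in the orbit
of~$IQ$.
\end{proof}

For $r=1$, the theorem says that the 0-dimensional Gorenstein subschemes
of~$\mathbb{P}^{10}$ with a given Hilbert function need not form a connected
family.

\begin{remark}\label{limits}
All our disconnectedness results fix the Hilbert function. We do not decide
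whether the full Gorenstein locus of $\Hilb^\mu(\mathbb{A}^n)$ is connected.
In that setting one also has to follow non-linear changes of coordinates,
whose limits can have a different Hilbert function, and
Theorem~\ref{closed} does not cover them. Nor do we know whether $\Gor(T)$ can
be disconnected for $4\le n\le9$.
\end{remark}

\bigbreak
\end{document}
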